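\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate, fullpage}

\newcommand{\tth}{^{\operatorname{th}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\bar}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Six Pre-images of the Origin]{The Origin Has at Most Six Rational Iterated Pre-images Under $x^2+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rational number $c$, we consider the rational numbers that are sent to the origin by some iterate of $x^2+c$. Faber, Hutz, and Stoll showed that there are at most six of them, assuming the conjecture of Birch and Swinnerton-Dyer and standard conjectures on the L-series of the Jacobian of a curve of genus~5. We give a short proof that assumes no conjecture and needs no computer. The genus~5 Jacobian is replaced by an application of quadratic reciprocity to the multiples of a point on an elliptic curve, modeled on Cohn's determination of the square Fibonacci numbers.
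\end{abstract}

\maketitle


\section{Introduction}

For $c \in \QQ$, let $f_c(x) = x^2 + c$, and write $f_c^N$ for the $N\tth$ iterate of $f_c$. A solution of $f_c^N(x) = 0$ is called an $N\tth$ pre-image of the origin. We are interested in the set of \textbf{rational iterated pre-images of the origin},
\[
  \Pi_c = \{x \in \QQ : f_c^N(x) = 0 \text{ for some } N \geq 1\},
\]
and in the two quantities
\[
  \kappa(0) = \sup_{c \in \QQ} \#\Pi_c, \qquad \bar{\kappa}(0) = \limsup_{c \in \QQ} \#\Pi_c .
\]
The main theorem of \cite{FHIJMTZ} implies that $\kappa(0)$ is finite. The best previous result known to us is the following.

\begin{thm}[Faber, Hutz, and Stoll \cite{FHS}]
\label{Thm: FHS}
One has $\bar{\kappa}(0) = 6$. Suppose that the L-series of the Jacobian of the genus~$5$ curve $f_c^4(x) = 0$ has the expected analytic continuation and functional equation, and that this Jacobian satisfies the weak conjecture of Birch and Swinnerton-Dyer. Then $\kappa(0) = 6$.
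\end{thm}

The proof in \cite{FHS} applies the method of Chabauty and Coleman to the genus~5 curve. The necessary bound for the Mordell-Weil rank comes from a numerical evaluation of the L-series, which in turn requires regular models over ramified extensions of $\QQ_2$. For the value of $\bar{\kappa}$ at other base points and over other number fields, see \cite{HHK}.

In this paper we give a simpler proof, which also removes the hypotheses.

\begin{thm}
\label{Thm: Main}
One has $\kappa(0) = \bar{\kappa}(0) = 6$.
\end{thm}

The upper bound follows from a more precise statement. The two parameters it excludes are those for which the origin is periodic.

\begin{thm}
\label{Thm: Structure}
Let $c \in \QQ \smallsetminus \{0,-1\}$.
\begin{enumerate}[\textup(a\textup)]
  \item If the origin has a rational third pre-image under $f_c$, then it has exactly two rational $N\tth$ pre-images for each of $N = 1,2,3$.
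  \item The origin has no rational $4\tth$ pre-image under $f_c$.
\end{enumerate}
\end{thm}

Here is the idea. Third pre-images correspond to multiples $nP$ of the point $P = (1,1)$ on the elliptic curve $v^2 = u^3 - u + 1$. A $4\tth$ pre-image forces the terms $W_n$ and $W_{n+3}$ of the associated elliptic divisibility sequence to be squares, up to sign and powers of~2. A congruence shows that $n$ then agrees modulo~24 with one of a few small integers~$r$. If $n \neq r$, we choose a prime modulo which $\frac12(n-r)P$ has order two. Quadratic reciprocity lets us do this in such a way that $W_nW_{n+3}$ lies in the wrong square class at that prime. The same primes show that there are never more than two rational third pre-images, which was proved in \cite{FHS} by estimating heights.

Choosing an auxiliary prime according to the power of~2 in $n - r$ is Cohn's device for the Fibonacci numbers \cite{Cohn}. Elliptic divisibility sequences are due to Ward \cite{Ward}, and the finiteness of the set of squares among the denominators of the points $nP$ is a case of a theorem of Everest, Reynolds, and Stevens \cite{ERS}. Gonz\'alez-Jim\'enez and Xarles \cite{GJX} have studied other curves of genus~5 by sieving on an elliptic quotient of rank one. From \cite{FHS} we take the elliptic curve with its coordinates, the division of the problem into three cases, and, for one of those cases, the idea of applying Chabauty's method at the prime~3 to a curve of genus~2. We carry out that step by hand, without finding generators of a Mordell-Weil group. No result of \cite{FHS} or \cite{FHIJMTZ} is used in the proofs, nor is Faltings' theorem. We obtain no information about the rank or the L-series of the genus~5 Jacobian.

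In \S\ref{Sec: Curve} we translate the problem to the elliptic curve and determine its rational points. The auxiliary primes are constructed in \S\ref{Sec: Primes}. Second and third pre-images are treated in \S\ref{Sec: Second and Third}. In \S\ref{Sec: Fourth} we treat $4\tth$ pre-images and complete the proofs of Theorems~\ref{Thm: Main} and~\ref{Thm: Structure}.


\section{The Elliptic Curve of Third Pre-images}
\label{Sec: Curve}

Let $E$ be the elliptic curve $v^2 = u^3 - u + 1$, with origin $\OO$. Suppose that $c \neq 0, -1$ and that $x \in \QQ$ satisfies $f_c^3(x) = 0$. Put $d = f_c^2(x)$, so that $c = -d^2$ and $d \neq 0$, and write $f_c(x) = ud$ and $x = vd$. The equations $f_c(ud) = d$ and $f_c(vd) = ud$ say that
\begin{equation} \label{Eq: Dictionary}
  d = \frac{1}{u^2-1} \qquad\text{and}\qquad v^2 = u^3 - u + 1 .
\end{equation}
Here $u \neq \pm 1$, and $u \neq 0$ because $c \neq -1$. Conversely, a point $(u,v) \in E(\QQ)$ with $u \notin \{0,\pm1\}$ gives a parameter $c = -d^2$ for which $\Pi_c$ contains
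\begin{equation} \label{Eq: Six}
  \pm d, \qquad \pm ud, \qquad \pm vd .
\end{equation}
These six numbers are distinct, since $v \neq 0$, $v^2 - 1 = u(u^2-1)$, and $v^2 - u^2 = (u-1)^2(u+1)$.

A rational number $\xi$ lies in $f_c(\QQ)$ if and only if $1 + \xi/d^2$ is a square. Thus $-d$, $-ud$, and $vd$ lie in $f_c(\QQ)$ if and only if, respectively,
\begin{equation} \label{Eq: Three}
  2 - u^2, \qquad 1 + u - u^3, \qquad 1 + v(u^2-1)
\end{equation}
is a square. Our task is to show that this never happens when $u \notin \{0,\pm1\}$.

Let $\rho$ be the real root of $X^3 - X - 1$, so that $1 < \rho < \sqrt2$, and let $K = \QQ(\rho)$. The discriminant of this polynomial is $-23$. Hence $K$ has ring of integers $\ZZ[\rho]$, one real place, and class number one (by Minkowski's bound). The prime~2 is inert. The elements $\rho$, $\rho + 1 = \rho^3$, and $\rho^2 - 2$ are units, while $3\rho^2 - 1$ has norm~$23$. The point $T = (-\rho, 0) \in E(K)$ has order two.

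We recall the standard 2-descent map; see \cite{Schaefer} or \cite[\S4]{Stoll}. Let $g \in \ZZ[X]$ be monic, squarefree, and of odd degree, let $A$ be the Jacobian of $Y^2 = g(X)$, and let $\theta$ be the class of $X$ in $L = \QQ[X]/(g)$. Every element of $A(\QQ)$ is represented by a rational divisor $\sum n_i (x_i,y_i)$ of degree zero supported on affine points with $y_i \neq 0$. Sending it to $\prod (x_i - \theta)^{n_i}$ defines an injective homomorphism
\[
  \mu \colon A(\QQ)/2A(\QQ) \longrightarrow L^*/L^{*2},
\]
and the elements of the image have square norm. For the curve $E$, this is the homomorphism
\begin{equation} \label{Eq: Kummer}
  E(\QQ) \longrightarrow K^*/K^{*2}, \qquad (u,v) \longmapsto u + \rho .
\end{equation}
One descent serves both for $E$ and for the curve of genus~2 that we need in \S\ref{Sec: Second and Third}.

\begin{lem} \label{Lem: Rank}
Let $J$ be the Jacobian of the curve $D \colon w^2 = (z^2-2)(z^3-z-1)$. Then $E(\QQ)$ and $J(\QQ)$ have rank at most one.
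\end{lem}

\begin{proof}
For $E$ we have $L = K$ and $\theta = -\rho$. For $D$ we have $L = \QQ(\sqrt2) \times K$ and $\theta = (\sqrt2, \rho)$. Let $\alpha \in L^*$ represent an element of the image of $\mu$, and let $\pp$ be a prime of one of the factors of $L$.

Suppose first that $\pp \nmid g'(\theta)$. If $(x,y)$ is a point with $y \neq 0$ over a finite extension of $L_\pp$, then $x - \theta$ has even valuation in that extension. Indeed, this valuation is $\ord(y^2)/\deg g$ if it is negative, and $\ord(y^2)$ if it is positive. Taking norms down to $L_\pp$, we see that $\ord_\pp \alpha$ is even. Now $g'(\theta)$ is a unit times $3\rho^2 - 1$ in the factor $K$, and a unit times $2\sqrt2$ in the factor $\QQ(\sqrt2)$. So the only remaining primes are one of norm~23 and, in the case of $D$, one of norm~2. As the norm of $\alpha$ is a square, its valuation at each of these is even as well. Both fields have class number one, so we may take $\alpha$ to be a unit.

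Both fields have unit rank one, so each has four classes of units modulo squares. Using $-1$ and $1 + \sqrt2$, we see that units take all possible signs at the real places of $L$. Only the real points of a divisor affect the signs of $\alpha$. On $E$ they satisfy $u + \rho > 0$, and therefore $\#E(\QQ)/2E(\QQ) \leq 2$. On $D$, the signs of $(z + \sqrt2,\, z - \rho,\, z - \sqrt2)$ at a real point are $(+,+,+)$ or $(+,-,-)$. Only two of the eight sign patterns occur, so $\#J(\QQ)/2J(\QQ) \leq 16/4 = 4$. The factor $z^2 - 2$ gives a point of order two in $J(\QQ)$, and the lemma follows from the Mordell-Weil theorem.
\end{proof}

Let $P = (1,1) \in E(\QQ)$, and write $nP = (u_n, v_n)$. The first twelve multiples are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccccc}
  n & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 \\ \hline
  u_n & 1 & -1 & 0 & 3 & 5 & \frac14 & -\frac{11}{9} & \frac{19}{25} & 56 & \frac{159}{11^2} & -\frac{255}{19^2} & -\frac{223}{28^2} \\
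  v_n & 1 & 1 & -1 & -5 & 11 & \frac78 & -\frac{17}{27} & -\frac{103}{125} & -419 & \frac{1861}{11^3} & \frac{7981}{19^3} & -\frac{24655}{28^3}
\end{array}
\]
For any prime $p$ and any $k \geq 1$, the points with $\ord_p u \leq -2k$ form, together with $\OO$, a subgroup of $E(\QQ)$ \cite[\S II.4]{ST}. So the table shows that $P$ has order~8 modulo~5, and that for $n \neq 0$,
\begin{equation} \label{Eq: 2-adic}
  \ord_2 u_n \geq 0 \ \text{ if } 6 \nmid n, \qquad
  \ord_2 u_n = -2 \ \text{ if } n \equiv 6 \bmod 12, \qquad
  \ord_2 u_n \leq -4 \ \text{ if } 12 \mid n .
\end{equation}

\begin{lem} \label{Lem: Generator}
The group $E(\QQ)$ is infinite cyclic and is generated by $P$.
\end{lem}

\begin{proof}
There is no torsion, since $\#E(\FF_3) = 7$ and $\#E(\FF_5) = 8$. By Lemma~\ref{Lem: Rank}, the group has a single generator $G = (x,y)$. The points $P$ and $2P$ are integral and are multiples of $G$ and $2G$, so $G$ and $2G$ are integral. The $u$-coordinate of $2G$ is $(x^4 + 2x^2 - 8x + 1)/4y^2$, and
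\[
  (3x^2-4)(x^4 + 2x^2 - 8x + 1) - (3x^3 + 5x - 27)\,y^2 = 23 .
\]
Hence $y^2 \mid 23$. This gives $y^2 = 1$ and $x \in \{0, \pm1\}$, so $G$ is a multiple of $P$.
\end{proof}


\section{A Family of Auxiliary Primes}
\label{Sec: Primes}

Let $\pp$ be an odd prime of $K$, that is, one not dividing~2. The points of $E(K)$ with nonsingular reduction at $\pp$ form a group, on which reduction is a homomorphism \cite[Prop.~VII.2.1]{Silverman}. This group contains $P$, because $v_1 = 1$, and so it contains $E(\QQ)$. We write $\equiv$ for equality of reductions.

\begin{prop} \label{Prop: Primes}
For every $j \geq 2$, there is an odd prime $\pp$ of $K$ such that $2^jP \equiv T \bmod \pp$ and $\rho$ is not a square modulo~$\pp$. In particular, $P$ has order $2^{j+1}$ modulo $\pp$, and $tP \equiv T$ whenever $\ord_2 t = j$.
\end{prop}

\begin{proof}
For a rational point $Q = (x,y)$, the duplication formula can be written in the two forms
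\begin{equation} \label{Eq: Duplication}
  u(2Q) = \left(\frac{3x^2-1}{2y}\right)^2 - 2x = \frac{\gamma^2}{y^2} - \rho,
  \qquad\text{where}\quad \gamma = \frac{x^2+1}{2} + \rho x - \rho^2 .
\end{equation}
If $x$ is a 2-adic unit, then so are $y$ and $(3x^2-1)/2$, and the first form gives $u(2Q) \equiv -1 \bmod 4$. Now take $Q = 2^{j-1}P$. By induction on $j$ we have $x \equiv -1 \bmod 4$, and hence, 2-adically,
\[
  \gamma \equiv \gamma_0 \bmod 4, \qquad\text{where}\quad \gamma_0 = 1 - \rho - \rho^2 .
\]
The element $\gamma_0^2 = \rho + 3$ has norm~25. So $\gamma_0$ generates a prime of norm~5, modulo which $\rho \equiv 2$ is not a square.

We apply Hilbert's reciprocity law \cite[Thm.~VI.8.1]{Neukirch}, which says that the product over all places of $K$ of the quadratic Hilbert symbols $(\rho, \gamma/\gamma_0)$ is~1. The symbol is trivial at the infinite places, because $\rho > 0$. It is trivial at~2, because $\rho$ is a unit and the square root of $\gamma/\gamma_0 \equiv 1 \bmod 4$ generates an unramified extension. At an odd prime $\pp$, it is the Legendre symbol of $\rho$ raised to the power $\ord_\pp(\gamma/\gamma_0)$. Therefore
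\[
  \prod_{\pp \text{ odd}} \left(\frac{\rho}{\pp}\right)^{\ord_\pp \gamma}
    = \prod_{\pp \text{ odd}} \left(\frac{\rho}{\pp}\right)^{\ord_\pp \gamma_0} = -1 .
\]
Choose an odd prime $\pp$ at which $\rho$ is a nonresidue and $\ord_\pp \gamma$ is odd. Then $x$ is integral at $\pp$, as otherwise $\ord_\pp \gamma = 2 \ord_\pp x$. Hence $\gamma \equiv 0 \bmod \pp$. If also $y \equiv 0$, then multiplying \eqref{Eq: Duplication} by $4y^2$ would give $3x^2 - 1 \equiv 0$, and $Q$ would have singular reduction. So $y \not\equiv 0$, and \eqref{Eq: Duplication} gives $u(2Q) \equiv -\rho$. That is, $2Q \equiv T$.
\end{proof}

For $j = 2$ and $j = 3$ these primes lie over $5$ and $103$, the numerators of $-v_4$ and $-v_8$.


\section{The Arithmetic of Rational $2^{\mathrm{nd}}$ and $3^{\mathrm{rd}}$ Pre-images}
\label{Sec: Second and Third}

In this section we deal with the first two expressions in \eqref{Eq: Three}.

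\begin{prop} \label{Prop: Second}
If $(u,v) \in E(\QQ)$ and $2 - u^2$ is a square, then $u = \pm 1$.
\end{prop}

\begin{proof}
Write $2 - u^2 = b^2$. Then $Q_0 = (-u, bv)$ is a rational point on the curve $D$ of Lemma~\ref{Lem: Rank}. Since $-1$ is not a square modulo~3, the equation $u^2 + b^2 = 2$ forces $u \in \ZZ_3$ and $u \equiv \pm 1 \bmod 3$. So $Q_0$ is congruent modulo~3 to one of the four points $(\pm1, \pm1) \in D(\QQ)$, say $R_0$.

The curve $D$ has good reduction at~3. There is a homomorphism $\log \colon J(\QQ_3) \to \QQ_3^2$ such that, for points $Q, R \in D(\QQ_3)$ with the same reduction,
\[
  \log [Q - R] = \left( \int_R^Q \frac{dz}{w}, \ \int_R^Q \frac{z\,dz}{w} \right),
\]
where the integrals are computed by integrating power series term by term \cite[\S\S4--5]{MP}. Let $R = (\epsilon, \delta)$ with $\epsilon, \delta = \pm 1$, and put $h = z(Q) - \epsilon \in 3\ZZ_3$. Near $R$, the function $1/w$ is a power series in $z - \epsilon$ with coefficients in $\ZZ_3$ and constant term~$\delta$. As $h^k/(k+1) \in 3\ZZ_3$ for all $k \geq 1$, we get
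\begin{equation} \label{Eq: Log}
  \log [Q - R] \in h \left( (\delta, \epsilon\delta) + 3\ZZ_3^2 \right).
\end{equation}

Let $\zeta \in 1 + 3\ZZ_3$ be a square root of $7/4$. The points
\[
  Q_\pm = \left( \pm\zeta, \ \frac{\pm 2\zeta - 3}{8} \right)
\]
lie on $D$ and are conjugate over $\QQ$. They are congruent modulo~3 to $R_+ = (1,1)$ and $R_- = (-1,-1)$, respectively. So $\Delta = [Q_+ + Q_- - R_+ - R_-]$ belongs to $J(\QQ)$, and \eqref{Eq: Log} gives
\[
  \log \Delta \in (\zeta - 1)\left( (1,1) + (1,-1) + 3\ZZ_3^2 \right) = (\zeta - 1)\left( (2,0) + 3\ZZ_3^2 \right).
\]
By Lemma~\ref{Lem: Rank}, the vectors $\log \Delta$ and $\log[Q_0 - R_0]$ are linearly dependent. But $(2,0)$ and $(\pm1, \pm1)$ are independent modulo~3. So $h = 0$ in \eqref{Eq: Log} for the pair $Q_0, R_0$, which means that $u = \pm1$.
\end{proof}

\begin{prop} \label{Prop: Third}
If $(u,v) \in E(\QQ)$ and $1 + u - u^3$ is a square, then $u \in \{0, \pm 1\}$.
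\end{prop}

\begin{proof}
The hypothesis says that $-u$ is also the first coordinate of a rational point, so $u = u_m = -u_n$ for some nonzero integers $m, n$. We regard the first coordinate as a map to $\PP^1$ and set $u_0 = \infty$. Modulo~5, we have $u_k \equiv \infty, 1, -1, 0, 3$ according as $k \equiv 0, \pm1, \pm2, \pm3, 4 \bmod 8$. After changing the signs of $m$ and $n$ and interchanging them if necessary, we therefore have
\[
  (m,n) \equiv (r,r') \bmod 8 \qquad\text{with}\quad (r,r') \in \{ (0,0), (1,2), (3,3) \}.
\]
In each case $u_r = -u_{r'}$. If $m = r$ or $n = r'$, we are done. Otherwise, let $j \geq 3$ be the smaller of $\ord_2(m-r)$ and $\ord_2(n-r')$, and work modulo a prime $\pp$ given by Proposition~\ref{Prop: Primes}.

Suppose that $\ord_2(n-r') > j$. Then $u_m = -u_n \equiv -u_{r'} = u_r$, so $m \equiv \pm r \bmod 2^{j+1}$. This is impossible, since $m \equiv r + 2^j \bmod 2^{j+1}$ and $0 \leq 2r < 2^j$. In the same way we exclude $\ord_2(m-r) > j$. Hence $mP \equiv rP + T$ and $nP \equiv r'P + T$.

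If $r = r'$, it follows that $u_m \equiv -u_m$, so $u_m \equiv 0$ or $\infty$. Then $r + 2^j \equiv 0$ or $\pm 3 \bmod 2^{j+1}$, which is false. If $(r,r') = (1,2)$, the addition formula gives
\[
  0 \equiv u(P+T) + u(2P+T) = (2\rho^2 - 3) + (2\rho^2 + 4\rho + 3) = 4\rho(\rho+1).
\]
This is false as well, because $\rho(\rho+1)$ is a unit and $\pp$ is odd.
\end{proof}


\section{The Arithmetic of $4\tth$ Pre-images}
\label{Sec: Fourth}

It remains to treat the last expression in \eqref{Eq: Three}.

\begin{prop} \label{Prop: Fourth}
If $(u,v) \in E(\QQ)$ and $1 + v(u^2-1)$ is a square, then $u \in \{0, \pm1\}$.
\end{prop}

We first need some properties of the values $W_n = \psi_n(P)$ of the division polynomials at $P$. These are integers with $W_1 = 1$, $W_2 = 2$, and $W_{-n} = -W_n$, and they vanish only for $n = 0$. For nonzero integers $s$ and $t$, they satisfy the classical identities
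\begin{equation} \label{Eq: Division}
  u_t - u_s = \frac{W_{s+t}W_{s-t}}{W_s^2 W_t^2}, \qquad 2v_s = \frac{W_{2s}}{W_s^4};
\end{equation}
see \cite[Ch.~II]{Lang} or \cite[Exercise~3.7]{Silverman}. Comparing the cases $t = 1$ and $t = 2$ gives
\[
  W_{s+2}W_{s-2} = 4W_{s+1}W_{s-1} - 8W_s^2 .
\]
An odd prime dividing $W_{s+2}$ and $W_{s+1}$ thus divides $W_s$. Since $W_1 = 1$, no odd prime divides two consecutive terms. The case $t = 1$ now shows that an odd prime $p$ divides $W_n$ if and only if $nP \equiv \OO \bmod p$, and that in this event
\begin{equation} \label{Eq: Denominators}
  \ord_p u_n = -2 \ord_p W_n, \qquad \ord_p v_n = -3 \ord_p W_n .
\end{equation}
So the odd part of $|W_r|$ can be read from the table in \S\ref{Sec: Curve}. It is $3, 5, 11, 19$ for $|r| = 7, 8, 10, 11$, and it is~$1$ for $r$ in the set
\[
  \RR = \{ \pm1, \pm2, \pm3, \pm4, \pm5, \pm6, \pm9 \}.
\]
Define
\[
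  \NN = \{ n \neq 0 : \ord_p W_n \text{ is even for every odd prime } p \}.
\]
Equivalently, $n \in \NN$ when $W_n$ is $\pm1$ or $\pm2$ times a nonzero square. The following three lemmas will prove Proposition~\ref{Prop: Fourth}.

\begin{lem} \label{Lem: Two Squares}
If $n \neq 0, -3$ and $F = 1 + v_n(u_n^2 - 1)$ is a square, then $n$ and $n+3$ belong to $\NN$.
\end{lem}

\begin{proof}
Let $p$ be an odd prime. If $p \mid W_n$, then $\ord_p F = -7 \ord_p W_n$ by \eqref{Eq: Denominators}. If $p \mid W_{n+3}$, then $nP \equiv -3P = (0,1) \bmod p$. In this case $p$ divides none of $W_3$, $W_n$, $W_{n-3}$, so \eqref{Eq: Division} with $t = 3$ gives $\ord_p u_n = \ord_p W_{n+3}$. By the equation of $E$,
\[
  F = u_n \left( \frac{1 - u_n^2}{1 + v_n} + u_nv_n \right),
\]
and the second factor is congruent to $1/2$ modulo $p$. Hence $\ord_p F = \ord_p W_{n+3}$.
\end{proof}

\begin{lem} \label{Lem: Mod 24}
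If $n \in \NN$, then $n \equiv r \bmod 24$ for some $r \in \RR$, and $W_nW_r$ is a square.
\end{lem}

\begin{proof}
We first show that $12 \nmid n$. If $2m \in \NN$, then $v_m$ is $\pm1$ or $\pm2$ times a square by \eqref{Eq: Division}, and so $m \in \NN$ by \eqref{Eq: Denominators}. Thus, if $\NN$ contains a multiple of~12, it contains $12k$ for some odd $k$. We have $\ord_2 v_{6k} = -3$ by \eqref{Eq: 2-adic}, so $v_{6k}$ is $\pm 2$ times a square. But $6k \equiv \pm 2 \bmod 8$, so $v_{6k} \equiv \pm v_2 = \pm 1 \bmod 5$. This is a contradiction, as $\pm2$ are not squares modulo~5.

We may therefore write $n = r + 2t$ with $0 < |r| < 12$ and $12 \mid t$. If $t = 0$, then $W_nW_r$ is a square. If $t \neq 0$, put $s = r + t$. By \eqref{Eq: Division}, the product $W_nW_r$ is a square times $u_t(1 - u_s/u_t)$. Here $u_t$ is a square in $\QQ_2$, because $v_t^2 = u_t^3(1 - u_t^{-2} + u_t^{-3})$ and $\ord_2 u_t \leq -4$. By \eqref{Eq: 2-adic}, the ratio $u_s/u_t$ lies in $4\ZZ_2$, and it lies in $16\ZZ_2$ unless $r = \pm 6$. In all cases,
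\[
  W_nW_r \in (1 + 4\ZZ_2)\,\QQ_2^{*2}, \qquad\text{and}\qquad W_nW_r \in \QQ_2^{*2} \ \text{ if } r \neq \pm 6 .
\]
The odd part of $W_n$ is $\pm 1$ modulo~8, whereas that of $W_r$ is $\pm3$ modulo~8 for $|r| = 7, 8, 10, 11$. Hence $r \in \RR$. Then $W_nW_r$ is $\pm1$ or $\pm2$ times a rational square, and of these four multipliers only $+1$ lies in $(1 + 4\ZZ_2)\,\QQ_2^{*2}$.
\end{proof}

\begin{lem} \label{Lem: Cohn}
If $n$ and $n+3$ belong to $\NN$, then they belong to $\RR$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{Lem: Mod 24} to $n$ and to $n+3$. Since $\RR \subset [-9,9]$, the two residues are $r$ and $r+3$ for some~$r$. So $r, r+3 \in \RR$, and both $W_nW_r$ and $W_{n+3}W_{r+3}$ are squares. Write $n = r + 2t$ with $12 \mid t$, and suppose that $t \neq 0$. With $s = r + t$, it follows from \eqref{Eq: Division} that
\[
  u_t - u_s \qquad\text{and}\qquad u_t - u_{s+3}
\]
are nonzero rational squares.

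Let $\pp$ be a prime given by Proposition~\ref{Prop: Primes} for $j = \ord_2 t \geq 2$. Then $tP \equiv T \bmod \pp$. The order of $P$ modulo $\pp$ is divisible by~8 and no element of $\RR$ is, so $sP \not\equiv T$ and $(s+3)P \not\equiv T$. In other words, $\ord_\pp(u_t + \rho) > 0$, while $\ord_\pp(u_k + \rho) \leq 0$ for $k = s$ and $k = s+3$. For these two values of $k$, the last factor in
\[
  u_t - u_k = -(u_k + \rho)\left( 1 - \frac{u_t + \rho}{u_k + \rho} \right)
\]
is a square in $K_\pp$ by Hensel's lemma, and hence so is $-(u_k + \rho)$. Thus $(u_s + \rho)(u_{s+3} + \rho)$ is a square in $K_\pp$. As \eqref{Eq: Kummer} is a homomorphism, this product is a square times $u_3 + \rho = \rho$. But $\rho$ is not a square modulo $\pp$. We conclude that $t = 0$ and $n = r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Fourth}]
Suppose that $u \notin \{0, \pm1\}$. Then $(u,v) = nP$ with $|n| \geq 4$. By Lemmas~\ref{Lem: Two Squares} and~\ref{Lem: Cohn}, both $n$ and $n + 3$ lie in $\RR$, so $n$ is one of $-9, -6, -5, -4, 6$. The corresponding values of $1 + v(u^2-1)$ are
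\[
  1313566 \equiv 2 \bmod 4, \qquad \frac{233}{128}, \qquad -263, \qquad 41, \qquad \frac{23}{128},
\]
and none of them is a square.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm: Main} and~\ref{Thm: Structure}]
Let $c \neq 0, -1$, and suppose that the origin has a rational third pre-image. Define $d$, $u$, $v$ as in \eqref{Eq: Dictionary}, so that $u \notin \{0, \pm1\}$. By \eqref{Eq: Three} and Proposition~\ref{Prop: Second}, the number $-d$ is not in $f_c(\QQ)$, so the only rational second pre-images are $\pm ud$. By Proposition~\ref{Prop: Third}, the number $-ud$ is not in $f_c(\QQ)$, so the only rational third pre-images are $\pm vd$. By Proposition~\ref{Prop: Fourth}, applied to $(u, \pm v)$, neither of these is in $f_c(\QQ)$. Hence $\Pi_c$ consists of the six numbers \eqref{Eq: Six}. Since the image of a rational $4\tth$ pre-image is a rational third pre-image, this proves Theorem~\ref{Thm: Structure}.

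If there is no rational third pre-image, then $\#\Pi_c \leq 2 + 4$. Finally, $\Pi_0 = \{0\}$ and $\Pi_{-1} = \{0, \pm 1\}$. So $\kappa(0) \leq 6$. On the other hand, the points $nP$ with $n \geq 4$ give infinitely many parameters $c = -(u_n^2 - 1)^{-2}$ with $\#\Pi_c = 6$. Therefore $\bar{\kappa}(0) \geq 6$.
\end{proof}

\begin{remark}
It follows that the only rational points on the affine curve $f_c^4(x) = 0$ are $(x,c) = (0,0)$ and $(0,-1)$. This was proved in \cite{FHS} under the assumption that its Jacobian has rank~3.
\end{remark}


\begin{thebibliography}{99}

\bibitem{Cohn}
J.~H.~E. Cohn.
\newblock On square Fibonacci numbers.
\newblock {\em J. London Math. Soc.}, 39:537--540, 1964.

\bibitem{ERS}
Graham Everest, Jonathan Reynolds, and Shaun Stevens.
\newblock On the denominators of rational points on elliptic curves.
\newblock {\em Bull. Lond. Math. Soc.}, 39(5):762--770, 2007.

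\bibitem{FHIJMTZ}
Xander Faber, Benjamin Hutz, Patrick Ingram, Rafe Jones, Michelle Manes, Thomas~J. Tucker, and Michael~E. Zieve.
\newblock Uniform bounds on pre-images under quadratic dynamical systems.
\newblock {\em Math. Res. Lett.}, 16(1):87--101, 2009.

\bibitem{FHS}
Xander Faber, Benjamin Hutz, and Michael Stoll.
\newblock On the number of rational iterated pre-images of the origin under quadratic dynamical systems.
\newblock {\em Int. J. Number Theory}, 7(7):1781--1806, 2011. arXiv:0810.1715.

\bibitem{GJX}
Enrique Gonz\'alez-Jim\'enez and Xavier Xarles.
\newblock Five squares in arithmetic progression over quadratic fields.
\newblock {\em Rev. Mat. Iberoam.}, 29(4):1211--1238, 2013. arXiv:0909.1663.

\bibitem{HHK}
Benjamin Hutz, Trevor Hyde, and Benjamin Krause.
\newblock Pre-images of quadratic dynamical systems.
\newblock {\em Involve}, 4(4):343--363, 2011. arXiv:1007.0744.

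\bibitem{Lang}
Serge Lang.
\newblock {\em Elliptic Curves: Diophantine Analysis}.
\newblock Springer-Verlag, Berlin, 1978.

\bibitem{MP}
William McCallum and Bjorn Poonen.
\newblock The method of Chabauty and Coleman.
\newblock In {\em Explicit Methods in Number Theory}, volume~36 of {\em Panor. Synth\`eses}, pages 99--117. Soc. Math. France, Paris, 2012.

\bibitem{Neukirch}
J\"urgen Neukirch.
\newblock {\em Algebraic Number Theory}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem{Schaefer}
Edward~F. Schaefer.
\newblock 2-descent on the Jacobians of hyperelliptic curves.
\newblock {\em J. Number Theory}, 51(2):219--232, 1995.

\bibitem{Silverman}
Joseph~H. Silverman.
\newblock {\em The Arithmetic of Elliptic Curves}, second edition.
\newblock Springer, Dordrecht, 2009.

\bibitem{ST}
Joseph~H. Silverman and John Tate.
\newblock {\em Rational Points on Elliptic Curves}.
\newblock Springer-Verlag, New York, 1992.

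\bibitem{Stoll}
Michael Stoll.
\newblock Implementing 2-descent for Jacobians of hyperelliptic curves.
\newblock {\em Acta Arith.}, 98(3):245--277, 2001.

\bibitem{Ward}
Morgan Ward.
\newblock Memoir on elliptic divisibility sequences.
\newblock {\em Amer. J. Math.}, 70:31--74, 1948.

\end{thebibliography}

\end{document}
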